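\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lap}{\triangle}

\title{Einstein metrics on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every torus $\T^d_\theta$ of dimension $d\geq3$ which is not commutative
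carries curved solutions of the vacuum Einstein equations. These are the Euler--Lagrange
equations of the second heat coefficient. We solve them for Laplace--Beltrami operators,
with the metric and the density varied independently, and for Dirac operators, varied among
all selfadjoint first order operators. Infinitely many heat coefficients are functionally
independent on the solutions, so the moduli space is infinite dimensional even up to
isospectrality. Finally, all static Einstein metrics near the flat one are determined.
\end{abstract}

\tableofcontents

\section{Introduction}
The curvature of a noncommutative torus $\T^d_\theta$ is read off from the expansion
\[
\Tr(e^{-t\lap})\sim\sum_{k\geq0}a_{2k}(\lap)\,t^{k-d/2}
\]
for a geometric operator $\lap$, and from its localized version. The theory began with
conformally flat two tori \cite{CT,FK12,CM,FK13}. Ghorbanpour and Khalkhali \cite{GK} reached
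all dimensions and left the flat conformal class. They computed the total scalar curvature of
their functional metrics, proved that it vanishes when $d=2$, and pointed out how little is
known about the moduli space of noncommutative metrics. Arbitrary metrics and their Laplacians
were introduced in \cite{Ro,HP}.

A principal reason to compute $a_2$ is that for $d\geq3$ it is the Einstein--Hilbert action
\cite{Ka,KW}. One would therefore like to know its critical points. Avramidi \cite{Av} proposed
such critical points as the Einstein spaces of matrix geometry. On $\T^d_\theta$ the problem has
been studied inside the flat conformal class, where the gradient is known \cite{Fa,Liu} and,
for $d=4$, the extremum is attained only at flat metrics \cite{FK15}. A spectral Einstein
functional was defined in \cite{DSZ}, and it vanishes on certain two tori \cite{DSZ,BS}, as the
classical Einstein tensor of a surface does. To our knowledge no curved solution of the
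Einstein equations was known on a noncommutative torus of dimension $d\geq3$.

The commutative case suggests that there should be none. A Ricci-flat torus is flat by
Bochner's theorem, every Ricci-flat three-manifold is flat, and the Einstein structures on a
closed manifold form a locally finite dimensional space \cite{Be}. We show that all three
statements fail on $\T^d_\theta$ as soon as one entry of $\theta$ is not an integer.

Our first result, Theorem \ref{main}, concerns the Laplacian $\lap_{g,\nu}$ of a metric $g$ and
a density $\nu$. Call the pair \emph{Ricci-flat} if it is a critical point of $a_2$. Suppose
$\theta_{12}\notin\Z$. For every positive $y$ close to $1$ in the algebra generated by
$U_1,U_2$ we find a density $\nu$ for which
\begin{equation}\label{metric}
g=\nu^{1/2}y\,\nu^{1/2}\,dx_1^2+\nu^{1/2}y^{-1}\nu^{1/2}\,dx_2^2+dx_3^2+\dots+dx_d^2
\end{equation}
is Ricci-flat. Thus $g$ is obtained from a functional metric on $\T^2_\theta$ by a conformal
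factor and a product with a flat torus. For every $N$ these metrics contain a family of
constant volume on which
\[
a_4>0,\qquad\text{and}\qquad a_4,a_6,\dots,a_{2N+2}\ \text{ are coordinates.}
\]
The members of this family are pairwise non-isospectral, and none is isospectral to a flat
manifold. Hence \emph{for $d\geq3$, the torus $\T^d_\theta$ carries a curved Ricci-flat metric
if and only if it is noncommutative}.

Theorem \ref{maindirac} is the corresponding result for spectral triples. Here the action is
$a_2(\D^2)$, and our Dirac operators $\D$ are critical among \emph{all} selfadjoint first order
differential operators. No definition of metric, density or connection enters this statement.
Theorem \ref{static} shows that the construction is complete in its symmetry class. Near the
flat metric, the static Einstein metrics are parametrized by an arbitrary element $\mu$ of the
noncommutative two torus, which plays the role of a conformal structure, and by finitely many
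constants.

The proof has three parts. A contour integral shows that the two-dimensional action is
stationary at every conformal structure $\mu$. This reduces the Einstein equations of a product
to the vanishing of the scalar curvature of the two-dimensional factor, which we solve by the
implicit function theorem. If $\theta=0$ the outcome is just a flat metric in curvilinear
coordinates, so the main point is to show that the solutions are curved when $\theta\ne0$.
For this we compute the second variation of every $a_{2k}$ at high frequency.

The first part also gives a Gauss--Bonnet formula, which we need as a tool. For earlier cases
see \cite{CT,FK12,DS,GK}; a Gauss--Bonnet theorem for general metrics is announced in
\cite{LP2}.

Section 2 sets up the symbol calculus and the Einstein equations. The three parts of the proof
occupy Sections 3, 4 and 5. Static solutions are classified in Section 6.

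\section{Preliminaries and symbolic tools}

\subsection{Heat coefficients and their variations}
Let $\A=C^\infty(\T^d_\theta)$, with generators satisfying
$U_lU_j=e^{2\pi i\theta_{jl}}U_jU_l$. We write $\varphi$ for the trace, $\delta_j$ for the
derivations with $\delta_jU_l=\delta_{jl}U_l$, and $\alpha_s$ for the action of $\R^d$ that
they generate. The coefficients of a differential operator lie in $\A$, or in matrices over
$\A$, and act by left multiplication. For matrices, $\varphi$ includes the matrix trace.
Repeated indices are summed.

We consider operators $\lap=\nu^{-1}P$. Here $\nu$ is positive and invertible, and $P$ is
formally selfadjoint of order two with positive invertible principal symbol. Such an operator
is conjugate to the selfadjoint operator $\nu^{-1/2}P\nu^{-1/2}$.

A \emph{symbol} is a formal sum $\sigma=\sum_{l\leq l_0}\sigma_l$ of smooth $\A$-valued
functions on $(\R^d\times[0,\infty))\setminus\{0\}$ with
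$\sigma_l(t\xi,t^2\lambda)=t^l\sigma_l(\xi,\lambda)$. Symbols are multiplied by Connes' rule
$\sigma\sigma'=\sum_\beta\partial_\xi^\beta\sigma\,\delta^\beta\sigma'/\beta!$ \cite{Co}, and we
identify differential operators with their symbols. Put
\[
H=P+\lambda\nu,\qquad r=H^{-1},\qquad G=(\lap+\lambda)^{-1}=r\nu,
\]
and, for $p>0$,
\[
I_p(\sigma)=\int_{\R^d}\sigma_{-d-2p}(\xi,1)\,d\xi\in\A .
\]
Integration by parts in $\xi$ and under $\varphi$ gives
\begin{equation}\label{cyclic}
\varphi I_p(\sigma\sigma')=\varphi I_p(\sigma'\sigma),\qquad
I_p(\sigma f)=I_p(\sigma)f\quad(f\in\A).
\end{equation}

We use the following standard consequence of the calculus with parameter (see
\cite{LM,LP1,LL}, and \cite[Section 3.2]{GK} for $Y\in\A$). If $Y$ is a differential operator
of order $\leq n$, then as $t\to0^+$
\begin{equation}\label{heat}
\Tr(Ye^{-t\lap})\sim\sum_pC_p(Y,\lap)\,t^p,\qquad
C_p(Y,\lap)=\frac{\Gamma(M)}{\Gamma(M+p)}\,\varphi I_{M+p}(YG^M).
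\end{equation}
The sum is over $p\geq-(d+n)/2$ with $p+d/2\in\Z$, the other terms being odd in $\xi$. The
formula is usually stated for large integers $M$. By homogeneity and
$\partial_\lambda G^M=-MG^{M+1}$, it holds for all $M\geq1$ with $M+p>0$.

Thus $a_{2k}(\lap)=C_{k-d/2}(1,\lap)$. We say that the \emph{scalar curvature vanishes} if
$C_{1-d/2}(f,\lap)=0$ for all $f$. For a smooth family of operators, \eqref{cyclic} gives
$\frac d{d\epsilon}\varphi I_p(G^M)=-M\varphi I_p(\dot\lap G^{M+1})$, that is,
\begin{equation}\label{variation}
\dot a_{2k}=-C_{k-1-d/2}(\dot\lap,\lap).
\end{equation}
We shall also use an averaging principle. If $\lap$ commutes with $\alpha_s$ for $s$ in a
subtorus, then $\Tr(Ye^{-t\lap})$ does not change when the coefficients of $Y$ are averaged
over that subtorus.

When $d=2$ we set $\lambda=0$ to define $\lap^{-1}$, and we put
\[
\rho(P,\nu)=I_1(r),\qquad \res\sigma=\int_{|\xi|=1}\sigma_{-2}(\xi,0).
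\]

\begin{lemma}\label{twodim}
Let $d=2$ and $\rho=\rho(P,\nu)$.
\begin{itemize}
\item[i)] $C_0(f,\lap)=\varphi(f\rho\nu)$ for $f\in\A$, and $\rho$ is selfadjoint.
\item[ii)] $C_{-1}(Y,\lap)=\frac12\varphi\res(Y\lap^{-1})$ for $Y$ of order $\leq2$.
\item[iii)] $\varphi I_{k-1}(\dot Hr)=\Gamma(k-1)\,C_{k-2}(\dot\lap,\lap)
=-\Gamma(k-1)\,\dot a_{2k}$ for $k\geq2$.
\end{itemize}
\end{lemma}
\begin{proof}
The formula in i) is \eqref{heat} with $M=1$. It shows that $\nu^{1/2}\rho\nu^{1/2}$ is a heat
density of the selfadjoint operator $\nu^{-1/2}P\nu^{-1/2}$, so $\rho$ is selfadjoint.

For ii), let $\sigma=(YG)_{-2}$ and take $M=2$. Polar coordinates and homogeneity give
\[
I_1(YG^2)=-\int\partial_\lambda\sigma(\xi,1)\,d\xi
=-\frac12\int_{|\xi|=1}\int_0^\infty\partial_\lambda\sigma(\xi,\lambda)\,d\lambda
=\frac12\int_{|\xi|=1}\sigma(\xi,0).
\]

For iii), differentiate $\lap+\lambda=\nu^{-1}H$ to get
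$\dot\lap G=\nu^{-1}\dot Hr\nu-\nu^{-1}\dot\nu$. Now use \eqref{cyclic}, \eqref{heat} with
$M=1$, and \eqref{variation}.
\end{proof}

\subsection{The Einstein equations}
A \emph{pair} $(g,\nu)$ consists of positive invertible elements $g\in M_d(\A)$ and $\nu\in\A$.
Its Laplacian \cite{HP} is
\[
\lap_{g,\nu}=\nu^{-1}\delta_jA^{jl}\delta_l,\qquad A^{jl}=\nu^{1/2}g^{jl}\nu^{1/2},
\qquad (g^{jl})=g^{-1}.
\]
For a functional metric and $\nu=\sqrt{|g|}$ it is conjugate to the operator $\lap_{0,g}$ of
\cite{GK}. The metric $g$ is \emph{Riemannian} if $g$ and $g^{-1}$ have selfadjoint entries.
Its \emph{spectral density} is
\[
\nu^{\rm sp}(g)=\pi^{-d/2}\int_{\R^d}\exp(-g^{jl}\xi_j\xi_l)\,d\xi .
\]
This is the density that appears in Connes' integration formula \cite{Po}. The leading heat
coefficient is the volume, $a_0=\pi^{d/2}\varphi(\nu^{\rm sp}(g))$.

\begin{definition}
Let $d\geq3$. A pair is \emph{Einstein} if $da_2=\Lambda\,da_0$ for some $\Lambda\in\R$, the
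differentials being taken on the space of all pairs. It is \emph{Ricci-flat} if $da_2=0$.
\end{definition}

If a Ricci-flat pair has $\nu=\nu^{\rm sp}(g)$, then $g$ is also a critical point of
$g\mapsto a_2(\lap_{g,\nu^{\rm sp}(g)})$.

\begin{example}\label{classical}
Let $\theta$ be integral, let $g$ be Riemannian and write $\nu=e^f\sqrt{|g|}$. By \cite{Gi},
\[
a_2=(4\pi)^{-d/2}\int\Big(\frac16\,{\rm Scal}_g-\frac14|\nabla f|^2\Big)d{\rm vol}_g .
\]
At a critical point $f$ is harmonic, hence constant, and then ${\rm Ric}_g=0$. So the definition
is the classical one, and a Ricci-flat pair is flat by Bochner's theorem.
\end{example}

A selfadjoint elliptic first order operator $\D$ with matrix coefficients defines a spectral
triple for the right action of $\A$, as in \cite{DS}. By \eqref{variation}, $\D$ is a critical
point of $a_2(\D^2)$ among all such operators if and only if
\begin{equation}\label{vac}
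C_{-d/2}(X\D,\D^2)=0\quad\text{for every differential operator $X$ of order $\leq1$.}
\end{equation}

\begin{definition}
In any dimension $d\geq1$, we call $\D$ a \emph{vacuum operator} if \eqref{vac} holds and the
scalar curvature of $\D^2$ vanishes.
\end{definition}

By Poisson summation, a flat Dirac operator $\gamma^j\delta_j$ is a vacuum operator.

\section{Conformal structures and the first variation of the action}
Let $\B\subset\A$ be the smooth two torus generated by $U=U_1$ and $V=U_2$. From now on the
indices $i,j$ take the values $1,2$, and $l,n$ take the values $3,\dots,d$.

\subsection{Dimension two}
A \emph{conformal structure} is an element $\mu=x+iy\in\B$ with $x$ selfadjoint and $y$
positive and invertible. We do not assume that $x$ and $y$ commute. Put
\[
D=\delta_1+\mu\delta_2,\qquad D'=\delta_1+\mu^*\delta_2,\qquad
A_\mu=\begin{pmatrix}y^{-1}&y^{-1}x\\ xy^{-1}&xy^{-1}x+y\end{pmatrix}>0 .
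\]
Expanding the products and using $[\delta_1,\delta_2]=0$, we obtain two factorizations:
\begin{equation}\label{factor}
P_\mu:=\delta_iA_\mu^{ij}\delta_j=D^*y^{-1}D=D'^*y^{-1}D'.
\end{equation}
For example, a functional metric on $\T^2_\theta$ has $\sqrt{|g|}\,g^{-1}=A_\mu$, where $\mu$ is
a function of one selfadjoint element. Given two positive invertible elements $\nu,\kappa\in\B$,
we also put
\begin{equation}\label{dirac2}
T=\kappa^{-1/2}D\,\nu^{-1/2},\qquad \D_2=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},
\end{equation}
and
\[
\rho_0=\rho(D^*\kappa^{-1}D,\nu),\qquad \rho_1=\rho(D\nu^{-1}D^*,\kappa).
\]
By Lemma \ref{twodim}, the scalar curvature of $\D_2^2$ vanishes if and only if
$\rho_0=\rho_1=0$. When $\kappa=y$, the operator $T^*T$ is conjugate to $\nu^{-1}P_\mu$.

\begin{lemma}\label{contour}
Let $E$ be one of $D,D',D^*,D'^*$. Then $\res(Y_1E^{-1}Y_2)=0$ for all differential operators
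$Y_1,Y_2$.
\end{lemma}
\begin{proof}
The principal symbol of $E$ is $\xi_1+m\xi_2$ with $m=\mu$ or $\mu^*$. The spectrum of $m$ lies
in one of the two open half-planes bounded by $\R$. The component $\sigma$ of degree $-2$ of
$Y_1E^{-1}Y_2$ is a finite sum of words in $\xi_1$, $\xi_2$, $(\xi_1+m\xi_2)^{-1}$ and elements
of $\B$, and each word has degree $-2$. Hence
\[
\int_{|\xi|=1}\sigma=2\int_\R\sigma(z,1)\,dz .
\]
The integrand is holomorphic near the closed half-plane that avoids the spectrum of $-m$. It
equals $z^{-2}\sigma(1,1/z)=O(|z|^{-2})$ at infinity. So the integral is zero by Cauchy's
theorem.
\end{proof}

\begin{proposition}\label{stationary}
For all $\mu,\nu,\kappa$ the following hold on the two torus.
\begin{itemize}
\item[i)] If $\lap=\nu^{-1}P_\mu$ and $B^{ij},f\in\B$, then
$C_{-1}(\nu^{-1}\delta_iB^{ij}\delta_j+f\lap,\lap)=0$.
\item[ii)] $\D_2$ satisfies \eqref{vac}.
\item[iii)] $\varphi(\rho_0\nu)=\varphi(\rho_1\kappa)=0$.
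\end{itemize}
\end{proposition}
\begin{proof}
i) Both derivations are left $\B$-linear combinations of $D$ and $D'$, because
$\delta_2=(2iy)^{-1}(D-D')$ and $\delta_1=D-\mu\delta_2$. By \eqref{factor},
\[
D\lap^{-1}=y(D^*)^{-1}\nu,\qquad D'\lap^{-1}=y(D'^*)^{-1}\nu .
\]
So $(\nu^{-1}\delta_iB^{ij}\delta_j+f\lap)\lap^{-1}$ is the sum of $f$ and of symbols covered by
Lemma \ref{contour}. Apply Lemma \ref{twodim} ii).

ii) We have $C_{-1}(X\D_2,\D_2^2)=\frac12\varphi\res(X\D_2^{-1})$. Each entry of $X\D_2^{-1}$ is
covered by Lemma \ref{contour}.

iii) The two numbers are $a_2(T^*T)$ and $a_2(TT^*)$. Join $(\mu,\nu,\kappa)$ to $(i,1,1)$ by a
segment. Their sum is constant along it by ii). Their difference is the index of $T$, an integer
that varies continuously. Both vanish at the endpoint.
\end{proof}

For $\kappa=y$, part iii) contains the Gauss--Bonnet theorem of \cite{GK}.

\subsection{Products}
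We identify $L^2(\T^d_\theta)$ with $L^2(\B)\otimes\ell^2(\Z^{d-2})$ by sending
$uU_3^{m_3}\cdots U_d^{m_d}$ to $u\otimes e_m$. Then $\B$ and $\delta_i$ act on the first factor,
and $\delta_l$ acts on the second as $m_l$. This holds for every $\theta$.

\begin{proposition}\label{product}
Suppose that $\rho(P_\mu,\nu)=0$, and let $q$ be a constant positive real symmetric matrix.
Every pair whose Laplacian is
\[
\lap=\nu^{-1}P_\mu+q^{ln}\delta_l\delta_n,
\]
and whose density is a constant multiple of $\nu$, is Ricci-flat and has vanishing scalar
curvature. One such pair is $(g,\nu)$ with $g^{-1}=\nu^{-1/2}A_\mu\nu^{-1/2}\oplus q$. If $q=1$,
it satisfies $\nu^{\rm sp}(g)=\nu$.
\end{proposition}
\begin{proof}
Write $\lap_2=\nu^{-1}P_\mu$. By \eqref{variation} we must show that $\Tr(\dot\lap e^{-t\lap})$
has no term in $t^{-d/2}$, for any variation of the pair. After averaging over the last $d-2$
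directions, the variation has coefficients in $\B$. Then
\[
\dot\lap=Y+X^l\delta_l+f^{ln}\delta_l\delta_n,
\]
where $Y$ is as in Proposition \ref{stationary} i), the $X^l$ are operators on $\B$, and
$f^{ln}\in\B$. The middle term is odd in $m$, so
\[
\Tr(\dot\lap e^{-t\lap})=\Tr(Ye^{-t\lap_2})\sum_me^{-tq(m)}
+\Tr(f^{ln}e^{-t\lap_2})\sum_mm_lm_ne^{-tq(m)} .
\]
Up to $O(t^\infty)$, the two sums are constant multiples of $t^{1-d/2}$ and $t^{-d/2}$. The
coefficient of $t^{-d/2}$ is therefore a linear combination of $C_{-1}(Y,\lap_2)$ and the numbers
$C_0(f^{ln},\lap_2)$. These vanish by Proposition \ref{stationary} and by hypothesis. The same
factorization of $\Tr(fe^{-t\lap})$ shows that the scalar curvature vanishes.

For the last claim, note that
\[
(A_\mu^{ij}\xi_i\xi_j)^{-1}\big|_{\xi=(z,1)}=(z+\mu)^{-1}y(z+\mu^*)^{-1}
=\frac1{2i}\big((z+\mu^*)^{-1}-(z+\mu)^{-1}\big).
\]
The integral of this over $z\in\R$ is $\pi$. So $(A_\mu^{ij}\xi_i\xi_j)^{-1}$ has mean $1$ on the
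unit circle, and $(g^{ij}\xi_i\xi_j)^{-1}$ has mean $\nu$. Polar coordinates in $(\xi_1,\xi_2)$
give $\nu^{\rm sp}(g)=\nu$.
\end{proof}

\begin{proposition}\label{diracproduct}
Suppose that $\rho_0=\rho_1=0$, and let $\gamma={\rm diag}(1,-1)$.
\begin{itemize}
\item[i)] If $\D'$ is a vacuum operator on another torus, then
$\D=\D_2\otimes1+\gamma\otimes\D'$ is a vacuum operator on the product torus.
\item[ii)] $\D=\D_2\otimes1+\gamma\otimes\gamma^l\delta_l$ is a vacuum operator on $\T^d_\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
i) The operator $\D_2$ is a vacuum operator by Proposition \ref{stationary}, and
$\D^2=\D_2^2\otimes1+1\otimes\D'^2$. For a vacuum operator $\mathcal E$ in dimension $e$, write
$\langle Y\rangle=\Tr(Ye^{-t\mathcal E^2})$. For $f$ of order $0$ and $X$ of order $\leq1$, the
definition and \eqref{heat} give
\begin{align*}
\langle X\mathcal E\rangle&={\rm const}\cdot t^{-1-e/2}+O(t^{1-e/2}),&
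\langle f\rangle&={\rm const}\cdot t^{-e/2}+O(t^{2-e/2}),\\
\langle X\rangle&=O(t^{-e/2}),& \langle f\mathcal E\rangle&=O(t^{1-e/2}).
\end{align*}
By continuity of $C_p$ in the coefficients, it suffices to test \eqref{vac} on $X\otimes f'$ and
$f\otimes X'$. The resulting traces are
\[
\langle X\D_2\rangle\langle f'\rangle+\langle X\gamma\rangle\langle f'\D'\rangle
\qquad\text{and}\qquad
\langle f\D_2\rangle\langle X'\rangle+\langle f\gamma\rangle\langle X'\D'\rangle .
\]
Neither has a term in $t^{-d/2}$, where $d$ is the total dimension. Likewise
$\langle f\rangle\langle f'\rangle$ has no term in $t^{1-d/2}$.

ii) After averaging, the test operators have coefficients in $\B$. They then act on the product
of $\T^2_\theta$ with an ordinary flat torus, and i) applies.
\end{proof}

\section{Solving the curvature equations}
For $s=0,2$ let $W^s$ be the completion of $\B$ in the norm
$\|\sum u_mU^{m_1}V^{m_2}\|_s=\sum(1+|m|)^s|u_m|$. These are Banach $*$-algebras on which
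$\alpha$ acts isometrically. The operator $\lap_0=\delta_1^2+\delta_2^2$ is an isomorphism from
the elements of trace zero in $W^2$ to those in $W^0$.

\begin{theorem}\label{uniformization}
There is an open ball $\mathcal U\subset W^2$ centered at $i$ such that, for $\mu\in\mathcal U$,
each of the problems
\begin{itemize}
\item[{\rm(L)}] $\rho(P_\mu,\nu)=0$ and $\varphi(\nu)=1$,
\item[{\rm(D)}] $\rho_0=\rho_1=0$ and $\varphi(\nu)=\varphi(\kappa)=1$,
\end{itemize}
has exactly one selfadjoint solution $\nu$, respectively $(\nu,\kappa)$, in a fixed
$W^2$-neighborhood of $1$. The solutions are positive and invertible. The solution maps are real
analytic and commute with $\alpha$. They take $\B\cap\mathcal U$ to $\B$, and smooth families in
$\B$ to smooth families in $\B$.
\end{theorem}
\begin{proof}
Each of $\rho_0,\rho_1$ is a finite sum of integrals over $\xi$. The integrands are monomials in
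$\xi$ times words in $r_{-2}(\xi,1)$, $\mu$, $\mu^*$, $\nu^{\pm1}$, $\kappa^{\pm1}$ and their
derivatives, with two derivations in all. Near $(\mu,\nu,\kappa)=(i,1,1)$ a Neumann series gives
$\|r_{-2}(\xi,1)\|_0\leq C(1+|\xi|^2)^{-1}$. The integrands are then $O((1+|\xi|)^{-4})$,
uniformly also for complexified data. So $\rho_0$ and $\rho_1$ extend to analytic maps from a
neighborhood of this point in $(W^2)^3$ to $W^0$. By density they remain selfadjoint, and
Proposition \ref{stationary} iii) remains true.

We linearize in $(\nu,\kappa)$ at $(i,1,1)$. We have $\dot\rho_0=-I_1(r\dot Hr)$ with
$\dot H=\lambda\dot\nu-D^*\dot\kappa D$. Put $v=(1+|\xi|^2)^{-1}$ and $w=(\xi_1+i\xi_2)v$. On a
Fourier mode of frequency $m$,
\[
\dot\rho_0=-\frac{\dot\nu}2\int v\,(m\cdot\nabla)^2v\,d\xi
+\frac{\dot\kappa}2\int w\,(m\cdot\nabla)^2\bar w\,d\xi
=\frac{|m|^2}4\Big(\dot\nu\int|\nabla v|^2-\dot\kappa\int|\nabla w|^2\Big).
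\]
The last two integrals equal $2\pi/3$ and $4\pi/3$. Exchanging $D$ and $D^*$ gives the formula
for $\rho_1$. Thus
\[
\dot\rho_0=\frac\pi6\lap_0(\dot\nu-2\dot\kappa),\qquad
\dot\rho_1=\frac\pi6\lap_0(\dot\kappa-2\dot\nu).
\]
On elements of trace zero, this system is an isomorphism. So is the linearization
$\frac\pi6\lap_0$ of (L).

The implicit function theorem now gives locally unique analytic solutions of the weaker problems
in which the curvatures are only required to be scalars. By Proposition \ref{stationary} iii),
with $\kappa=y$ in case (L), these scalars are zero.

Uniqueness implies that the solution maps commute with $\alpha$. For regularity we use the
translation argument of \cite{An}. If $\mu_\epsilon$ is a smooth family in $\B$, then
$(s,\epsilon)\mapsto\alpha_s(\mu_\epsilon)$ is smooth with values in $W^2$. Hence so is
$(s,\epsilon)\mapsto\alpha_s(\nu_\epsilon)$. Differentiating in $s$ shows that $\nu_\epsilon$ is a
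smooth family in $\B$. The same applies to $\kappa$.
\end{proof}

\section{Higher heat coefficients of the solutions}
We treat both cases at once by putting $\kappa=y$ in case (L). Let
\[
\lap_\mu=\nu^{-1}D^*\kappa^{-1}D,
\]
where $\nu$ and $\kappa$ are given by Theorem \ref{uniformization}. This operator is conjugate to
$T^*T$.

\subsection{The second variation at high frequency}
We regard functions of $U$ as functions of an angle $\vartheta$. Fix a small $b>0$ and put
$c=1+b\cos\vartheta$.

\begin{lemma}\label{base}
At $\mu=ic$ the solution of both problems is $\nu=\kappa=c$. Moreover $C_p(Y,\lap_{ic})=0$ for
every $p\geq0$ and every differential operator $Y$. In particular, for $k\geq2$, the coefficient
$a_{2k}$ and its first variation vanish at $\lap_{ic}$.
\end{lemma}
\begin{proof}
For $\nu=\kappa=y=c$ we have $T=c^{-1/2}\delta_1c^{-1/2}+i\delta_2$, which commutes with
$\alpha_{(0,s)}$. By averaging, we may assume that the coefficients of $Y$ are functions of $U$.
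On $L^2(\B)=\bigoplus_mL^2(S^1)V^m$ the operators $T$ and $Y$ are then ordinary differential
operators on $\T^2$.

The change of variable $\vartheta\mapsto\vartheta+b\sin\vartheta$ turns $T^*T=TT^*$ into $\lap_0$,
and $Y$ into another differential operator. By Poisson summation, only negative powers of $t$
occur in the expansion of $\Tr(Ye^{-tT^*T})$. Taking $p=0$ gives $\rho_0=\rho_1=0$, so $c$ is the
solution by uniqueness. The last claim follows from \eqref{variation}.
\end{proof}

For an integer $L\geq1$ and $k\geq2$ define
\[
Q_k(L)=\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}a_{2k}(\lap_{iy}),\qquad
y=c+\epsilon(V^L+V^{-L}).
\]

\begin{proposition}\label{hessian}
Let $\theta_{12}\notin\Z$. In each of the cases {\rm(L)} and {\rm(D)} there is a sequence
$L\to\infty$ along which $L^{-2k}Q_k(L)$ converges for every $k\geq2$. The limit is nonzero for
all large $k$. In case {\rm(L)} it is nonzero, and has sign $(-1)^k$, for every $k\geq2$.
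\end{proposition}
\begin{proof}
\noindent{\bf The tangent vector.}
The differential of the solution map at $ic$ commutes with $\alpha_{(0,s)}$. Hence there are
functions $f,e$ of $U$, depending on $L$, such that
\[
\dot\nu=fV^L+(fV^L)^*,\qquad
\frac d{d\epsilon}\Big|_0(\kappa^{-1}-y^{-1})=eV^L+(eV^L)^* .
\]
In case (L), $e=0$.

These functions are bounded in $C^\infty(S^1)$, uniformly in $L$. To see this, let $S_s$ be the
differential of $y\mapsto\nu$ at $\alpha_{(s,0)}c$. It is a smooth family of bounded operators on
$W^2$, and $\alpha_{(s,0)}\dot\nu=S_s(V^L+V^{-L})$. Differentiating $j$ times at $s=0$, we get
\[
(1+L)^2\|\delta_1^jf\|_0\leq\|\delta_1^j\dot\nu\|_2\leq C_j(1+L)^2 .
\]
The same argument applies to $\dot\kappa$, and therefore to $e$.

Put $c'=V^LcV^{-L}=1+b\cos(\vartheta+2\pi L\theta_{12})$. Since $\theta_{12}\notin\Z$, we can
choose a sequence $L\to\infty$ along which $e^{2\pi iL\theta_{12}}$ has a limit different from
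$1$, and along which $f$ and $e$ converge in $C^\infty(S^1)$. The limit of $c'$ differs from $c$
except at two points.

\medskip\noindent{\bf The leading term.}
We have
\[
H=\delta_1y^{-1}\delta_1+\delta_2y\delta_2+D^*(\kappa^{-1}-y^{-1})D+\lambda\nu .
\]
So $\dot H=Z+Z^*$, where $D=\delta_1+ic\delta_2$ and
\[
Z=-\delta_1(cc')^{-1}V^L\delta_1+\delta_2V^L\delta_2+D^*eV^LD+\lambda fV^L .
\]
Differentiate the identity in Lemma \ref{twodim} iii). The term $\varphi I_{k-1}(\ddot Hr)$ is a
first variation at $\lap_{ic}$, so it vanishes by Lemma \ref{base}. The trace kills the terms of
nonzero degree in $V$. Using \eqref{cyclic} we obtain
\[
\Gamma(k-1)\,Q_k(L)=\varphi I_{k-1}(\dot Hr\dot Hr)=2\,\varphi I_{k-1}(Z^*rZr).
\]

Each term in the component of degree $-2k$ of $Z^*rZr$ contains $2k$ derivations. The derivation
$\delta_2$ kills functions of $U$ and multiplies $V^{\pm L}$ by $\pm L$. By the uniform bounds
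above, a term that contains $\delta_1$ contributes $O(L^{2k-1})$. To find the leading term we may
therefore treat all functions of $U$ as constants for the derivations.

Write $\xi=(\tau,\eta)$, set $\lambda=1$, and put
\[
\omega=\sqrt{1+\tau^2/c^2},\qquad\omega'=\sqrt{1+\tau^2/c'^2},\qquad\Omega=\omega+\omega' .
\]
With the above simplification $r=c^{-1}(\eta^2+\omega^2)^{-1}$, and the symbol of $Z$ is
$z(\eta+L,\eta)V^L$, where
\[
z(u,\eta)=f-\frac{\tau^2}{cc'}+u\eta+e\,(\tau-icu)(\tau+ic'\eta).
\]
The leading term of $\varphi I_{k-1}(Z^*rZr)$ is thus obtained as follows. Take the term of order
$L^{2k}$ in the Taylor expansion in $L$ of
\begin{equation}\label{bubble}
\frac{|z(u,\eta)|^2}{cc'\,(u^2+\omega^2)(\eta^2+\omega'^2)},\qquad u=\eta+L,
\end{equation}
and integrate it against $d\eta\,d\tau\,d\vartheta/2\pi$.

The numerator has degree at most two in each of $u$ and $\eta$. By partial fractions,
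\eqref{bubble} is a linear combination of products $p(u)p'(\eta)$, where $p$ is $1$ or
$(u\mp i\omega)^{-1}$ and $p'$ is $1$ or $(\eta\mp i\omega')^{-1}$. The integral of $p^{(2k)}p'$
over $\eta$ vanishes unless $p$ and $p'$ have poles in opposite half-planes. In that case
\[
\int_\R\frac{d\eta}{(\eta\mp i\omega)^{2k+1}(\eta\pm i\omega')}=\frac{2\pi(-1)^k}{\Omega^{2k+1}} .
\]
The two products of this kind have coefficients $z_+\overline{z_-}/(4cc'\omega\omega')$ and its
conjugate, where
\[
z_\pm=z(\pm i\omega,\mp i\omega')=f+\Phi+e\,(\tau\pm c\omega)(\tau\pm c'\omega'),\qquad
\Phi=\omega\omega'-\frac{\tau^2}{cc'} .
\]
From now on $f,e,c'$ denote the limits along our sequence. We have proved that
\begin{equation}\label{limit}
\lim L^{-2k}Q_k(L)=\frac{(-1)^k\,\ell_k}{\Gamma(k-1)},\qquad
\ell_k=\int_0^{2\pi}\!\!\int_\R\frac{F(\vartheta,\tau)}{cc'\omega\omega'\,\Omega^{2k+1}}\,
d\tau\,d\vartheta,
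\end{equation}
where
\[
F={\rm Re}(z_+\overline{z_-})
=\big|f+\Phi+e(\tau^2+cc'\omega\omega')\big|^2-|e|^2\tau^2(c\omega+c'\omega')^2 .
\]

\medskip\noindent{\bf Non-vanishing.}
Suppose first that $e\equiv0$, as is always true in case (L). Then $F=|f+\Phi|^2\geq0$, and $f$
does not depend on $\tau$. On the other hand,
\[
\Phi|_{\tau=0}=1,\qquad\lim_{\tau\to\infty}\Phi=\frac12\Big(\frac c{c'}+\frac{c'}c\Big).
\]
These values differ wherever $c\neq c'$. Hence $F\not\equiv0$, and $\ell_k>0$ for all $k\geq2$.

Now suppose that $e\not\equiv0$. The function $\Omega$ has a unique minimum $2$ at $\tau=0$, this
minimum is nondegenerate, and $\Omega$ grows linearly. Also $F$ is even in $\tau$ and is
$O(\tau^4)$ at infinity. So Laplace's method applies as $k\to\infty$, uniformly in $\vartheta$.
If $F(\vartheta,0)=|f+1+ecc'|^2$ is not identically zero, then $2^{2k}k^{1/2}\ell_k$ has a positive
limit. If it is identically zero, then $F=-|e|^2(c+c')^2\tau^2+O(\tau^4)$ near $\tau=0$, and
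$2^{2k}k^{3/2}\ell_k$ has a negative limit. In both situations $\ell_k\ne0$ for large $k$.
\end{proof}

\begin{remark}
As a check on \eqref{limit}, take $b=0$, $\theta=0$, $e=0$ and an arbitrary real constant $f$.
The formula for $k=2$ gives $\pi(1+f)^2/15$. This agrees with the classical identity
$a_4=\frac1{60\pi}\int K^2\,dA$, since the Gaussian curvature is
$K=\epsilon(1+f)L^2\cos(Lx_2)+O(\epsilon^2)$. In the commutative case the curvature equation forces
$f=-1$, and $F$ vanishes. When $c\neq c'$, no choice of $f$ makes $F$ vanish.
\end{remark}

\subsection{Curved solutions of the Einstein equations}

\begin{theorem}\label{main}
Let $d\geq3$ and $N\geq1$, and suppose that $\theta$ is not an integer matrix. Every
$C^\infty$-neighborhood of the Euclidean pair on $\T^d_\theta$ contains a smooth family of
Ricci-flat pairs $(g_\epsilon,\nu_\epsilon)$, with $\epsilon$ in an open subset of $\R^N$, such
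that:
\begin{itemize}
\item[i)] $g_\epsilon$ is Riemannian, $\nu_\epsilon$ is its spectral density,
$\varphi(\nu_\epsilon)=1$, and the scalar curvature vanishes;
\item[ii)] $a_4>0$, and $\epsilon\mapsto(a_4,a_6,\dots,a_{2N+2})$ is a diffeomorphism onto an open
subset of $\R^N$.
\end{itemize}
If $\theta$ is an integer matrix, every Ricci-flat pair with $g$ Riemannian is flat.
\end{theorem}

\begin{theorem}\label{maindirac}
Let $d\geq3$ and $N\geq1$, and suppose that $\theta$ is not an integer matrix. Every
$C^\infty$-neighborhood of the flat Dirac operator on $\A\otimes\mathbb C^{2^{[d/2]}}$ contains a
smooth $N$-parameter family of vacuum operators $\D_\epsilon$ on which $N$ of the coefficients
$a_{2k}(\D_\epsilon^2)$, $k\geq2$, are nonzero and form a system of coordinates.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maindirac}]
After relabeling the generators, $\theta_{12}\notin\Z$. Choose $2\leq k_1<\dots<k_N$ for which the
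limits in Proposition \ref{hessian} are nonzero. In case (L) take $k_i=i+1$.

We can choose $L_1<\dots<L_N$ in the sequence of that proposition so that the matrix
$Q=(Q_{k_i}(L_j))$ is invertible. Indeed, suppose that the leading minor of size $j-1$ is nonzero.
Expanding along the last column shows that the leading minor of size $j$ is asymptotic to a
nonzero multiple of $L_j^{2k_j}$ as $L_j\to\infty$. We may also take the $L_j$ so large that every
$Q_{k_i}(L_j)$ has the sign of its limit.

Now put
\[
y=c+\sum_{j=1}^N\epsilon_j(V^{L_j}+V^{-L_j}),\qquad\mu=iy .
\]
The Hessian of $\mu\mapsto a_{2k}(\lap_\mu)$ at $ic$ is invariant under $\alpha_{(0,s)}$, so
different frequencies $L_j$ are orthogonal for it. By Lemma \ref{base},
\[
a_{2k_i}(\lap_\mu)=\frac12\sum_jQ_{k_i}(L_j)\,\epsilon_j^2+O(|\epsilon|^3),
\]
and this is a smooth function of $\epsilon$. At $\epsilon=(s,\dots,s)$ the Jacobian matrix is
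$sQ+O(s^2)$. For small $s>0$ the $a_{2k_i}$ are therefore nonzero coordinates near this point. In
case (L), $a_4>0$ there. Choosing first $b$ and then $s$ small, we make the data as close to the
flat ones in $C^\infty$ as we like.

In case (L), Proposition \ref{product} with $q=1$ gives the Ricci-flat metric \eqref{metric} and
all the properties in i). Its heat coefficients are $\pi^{d/2-1}a_{2k}(\lap_\mu)$. The last
assertion of Theorem \ref{main} is Example \ref{classical}.

In case (D), Proposition \ref{diracproduct} ii) gives a vacuum operator $\D$. The operators $T^*T$
and $TT^*$ have the same nonzero spectrum. Hence
$a_{2k}(\D^2)=2^{[d/2]}\pi^{d/2-1}a_{2k}(\lap_\mu)$ for $k\geq2$.
\end{proof}

\begin{example}\label{nosymmetry}
A flat factor is not always necessary. Let $\T^d_\theta$ be a product of two or more
noncommutative two tori. On each factor take the operator $\D_2$ from the proof above. By
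Proposition \ref{diracproduct} i), their product is a vacuum operator. It is not invariant under
any nontrivial one-parameter subgroup of $\alpha$.
\end{example}

\section{Static Einstein metrics near the flat metric}
Call a pair \emph{static} if $g$ and $\nu$ have entries in $\B$ and $g^{il}=0$ for $i\leq2<l$. For
$d=3$ this is the usual notion of a static metric. In this section $\nu_\mu$ is the solution of
(L), and $\lap_\mu=\nu_\mu^{-1}P_\mu$.

\begin{theorem}\label{static}
Every static Einstein pair is Ricci-flat. If it is sufficiently close to the Euclidean pair in
$W^2$, then its Laplacian is
\[
C\lap_\mu+q^{ln}\delta_l\delta_n
\]
for some $\mu\in\B\cap\mathcal U$, some constant $C>0$ and some constant positive real symmetric
matrix $q$. Conversely, each of these operators is the Laplacian of a static Ricci-flat pair.
\end{theorem}
\begin{proof}
The converse is Proposition \ref{product}.

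Multiplying $A$ by $t>0$ multiplies $a_{2k}$ by $t^{k-d/2}$. For a static pair, multiplying only
the block $(A^{ln})$ by $t$ multiplies $a_{2k}$ by $t^{1-d/2}$, as one sees by rescaling
$\xi_3,\dots,\xi_d$ in \eqref{heat}. So multiplying only the block $(A^{ij})$ by $t$ fixes $a_2$
and divides $a_0$ by $t$. The equation $da_2=\Lambda\,da_0$ then gives $\Lambda=0$.

The Laplacian of a static pair depends on $(A^{ln})$ only through its symmetric part. Near the
Euclidean pair we use the coordinates $\mu$ and $\zeta=(h,\beta,\nu,q)$ defined by
\[
(A^{ij})=hA_\mu h+\begin{pmatrix}0&i\beta\\-i\beta&0\end{pmatrix},\qquad
\tfrac12(A^{ln}+A^{nl})=\nu^{1/2}q^{ln}\nu^{1/2}.
\]
Here $h$, $\beta$ and $q^{ln}=q^{nl}$ are selfadjoint. These are analytic coordinates in $W^2$ by
the inverse function theorem, because the differential of $A_\mu$ at $\mu=i$ is
$\left(\begin{smallmatrix}-\dot y&\dot x\\\dot x&\dot y\end{smallmatrix}\right)$. As in Theorem
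\ref{uniformization}, smooth pairs have smooth coordinates.

Let $E(\mu,\zeta)$ be the gradient of $a_2$ with respect to $\zeta$, for the inner product given
by $\varphi$. Each term of $a_2$ contains two derivations. After integration by parts the same is
true of $E$. So, again as in Theorem \ref{uniformization}, $E$ is analytic from $W^2$ to $W^0$.

The linearization of $E$ in $\zeta$ at the flat point is the Hessian of $a_2$. It is a combination
of traces of products of two elements, so it does not depend on $\theta$, and we compute it
classically. Put
\[
\psi=\tfrac12\dot\nu-\dot h,\qquad\chi=-\tfrac12\tr\dot q,\qquad f=2\dot h-\chi .
\]
To first order the real part of the metric is $e^{2\psi}(dx_1^2+dx_2^2)\oplus q^{-1}$, the volume
element of the second summand is $e^\chi$, and $\nu=e^f\sqrt{|g|}$. The term in $\beta$ adds
$2a\cdot\delta$ to the Laplacian, where $a=\frac12(-\partial_2\beta,\partial_1\beta)$ is
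divergence free. This is a magnetic potential $a$ together with the scalar potential $-|a|^2$. By
Example \ref{classical} and \cite{Gi}, the quadratic part of $\pi^{-d/2}a_2$ is therefore the mean
value of
\[
\frac16\Big(2\nabla\psi\cdot\nabla\chi+|\nabla\chi|^2-\frac14\tr(\nabla\dot q\cdot\nabla\dot q)\Big)
-\frac14|\nabla f|^2+\frac14|\nabla\dot\beta|^2 .
\]
The variables $\psi$, $\chi$, $f$, $\dot\beta$ and the traceless part of $\dot q$ are linear
coordinates for $\dot\zeta$, and the form is nondegenerate in them. So the linearization of $E$ is
an invertible constant matrix times $\lap_0$.

By the inverse function theorem, for each $\mu$ near $i$ the map
$\zeta\mapsto(\varphi(\zeta),E-\varphi(E))$ is injective on a fixed neighborhood of the flat value.
Hence there is at most one solution of $E=0$ there with given mean values $\varphi(\zeta)$.
Proposition \ref{product} supplies one: take $h,\beta,q$ constant and $\nu$ a constant multiple of
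$\nu_\mu$. Its Laplacian has the stated form.
\end{proof}

\addcontentsline{toc}{section}{Summary and outlook}
\section*{Summary and outlook}
In every dimension $d\geq3$ and for every non-integral $\theta$, the spectral Einstein equations
on $\T^d_\theta$ have an infinite dimensional family of curved solutions. On an ordinary torus the
same construction produces only reparametrizations of flat metrics. Noncommutativity turns these
into geometries that the heat trace can tell apart.

Our solutions are constructed near flat ones and have $\Lambda=0$. We do not know whether Einstein
metrics with $\Lambda\neq0$ exist, or whether solutions without continuous symmetry exist beyond
Example \ref{nosymmetry}. The density in Theorem \ref{main} is the spectral density of \cite{Po}.
We make no claim for the action obtained by imposing $\nu=\exp(\frac12\tr\log g)$ as in \cite{HP},
nor about the Ricci density of \cite{FGK}, which is defined through the Laplacian on one-forms
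rather than by varying the action.

\end{document}
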